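\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathscr M}
\newcommand{\sS}{\mathscr S}
\newcommand{\sP}{\mathscr P}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Local-global principle]{Local-global principle for projective homogeneous spaces over curves over complete valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete non-archimedean field, not necessarily discretely valued, with residue characteristic $p$, and let $F$ be the function field of a smooth curve over $K$. We prove a local-global principle for projective homogeneous spaces under a reductive group $G$ over $F$, provided $p$ avoids a short list of primes attached to $G$. It uses only the residually transcendental extensions of the valuation of $K$. For the unitary group of a hermitian form over $(A,\sigma)$ it suffices that $p\nmid 2\ind(A)$. The list is sharp, except possibly for the prime $3$ in type $D_4$: at each of the other primes the principle fails for a suitable $K$.
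\end{abstract}

\maketitle

Let $K$ be a field which is complete for a nontrivial non-archimedean absolute value, with residue field $k$ of characteristic $p\geq 0$. Let $F$ be the function field of a smooth curve over $K$ and $G$ a connected reductive group over $F$. Let $X$ be a \emph{projective homogeneous space} under $G$, by which we mean the variety of parabolic subgroups of $G$ of some type. The \emph{local-global principle} for $X$ with respect to a set $\Omega$ of valuations says that $X$ has an $F$-point once it has a point over the completion $F_\nu$ for every $\nu\in\Omega$.

We write $V_F$ for the set of absolute values on $F$ which extend that of $K$ and whose residue field is transcendental over $k$. If $K$ is discretely valued, these are the divisorial discrete valuations which come from components of closed fibres of models of $F$.

Most earlier results concern discretely valued $K$ and use at least all the divisorial discrete valuations. Colliot-Th\'el\`ene, Parimala and Suresh conjectured the principle for $p$-adic $K$, and proved it for quadrics when $p\neq2$ (\cite{CPS}). Further classical groups were treated in \cite{RS}, \cite{Wu} and \cite{PS}. Guhan (\cite{Gu}) proved it for unitary groups over algebras $A$ of period $2$ when $p\neq 2$. He assumes that $\ind(A)\leq4$, or that $2$-torsion Brauer classes over finite extensions of $k$ have index at most $2$. The closest result to ours is due to Gille and Parimala (\cite[Theorem 1.1]{GP}). It allows any $G$, provided $p$ does not divide the order of the automorphism group of its root system. Becher, Grimm and Gupta (\cite{BGG}) showed that the smaller set $V_F$ suffices for quadratic forms when $p\neq2$.

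For general $K$, Mehmeti (\cite{Me}) proved the principle when $G$ is a rational variety. She uses all the rank one valuations of $F$ which extend that of $K$ or are trivial on $K$.

Let $G$ be absolutely simple and adjoint. We call $p$ \emph{admissible} for $G$ if $p=0$, or if $p$ is odd and the following hold:
\begin{itemize}
\item $p\nmid\ind(B)$, if $G=PGL_1(B)$ or $PGU(B,\tau)$ is of type $A$;
\item $p\neq3$, if $G$ is of trialitarian type $D_4$ or of type $F_4$, $E_6$ or $E_7$;
\item $p\neq3,5$, if $G$ is of type $E_8$.
\end{itemize}
For a reductive group, write $G^{ad}=\prod R_{F_i/F}G_i$ with $G_i$ absolutely simple. We call $p$ admissible for $G$ if it is so for each $G_i$. Our main result is the following (cf.\ \ref{main}).

\begin{theorem}\label{intro1}
Suppose that $p$ is admissible for $G$. If $X(F_\nu)\neq\emptyset$ for all $\nu\in V_F$, then $X(F)\neq\emptyset$.
\end{theorem}

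This contains the theorem of Gille and Parimala, and it allows more base fields, fewer valuations and more primes. It applies to unitary groups over $A$ whenever $p\nmid2\ind(A)$, with no other condition on $A$ or $k$ (\ref{hermitian}).

For a connected Dynkin diagram $\Delta$, let $S(\Delta)$ be Serre's set of primes (\cite[\S2]{Se}):
\[
\begin{array}{c|c|c|c|c}
\Delta & A_n & B_n,\ C_n,\ D_n\ (n\geq5),\ G_2 & D_4,\ F_4,\ E_6,\ E_7 & E_8\\ \hline
S(\Delta) & \text{primes dividing } 2(n+1) & 2 & 2,3 & 2,3,5
\end{array}
\]
A prime outside $S(\Delta)$ is admissible for every group of type $\Delta$. The restriction on $p$ in (\ref{intro1}) cannot be removed, even for conics (cf.\ \ref{sharp}).

\begin{theorem}\label{intro2}
Let $p$ be a prime and $(\Delta,p)\neq(D_4,3)$. The local-global principle with respect to $V_F$ holds for all $K$ of residue characteristic $p$, all $F$ and all projective homogeneous spaces under groups of type $\Delta$ if and only if $p\notin S(\Delta)$.
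\end{theorem}

In our counterexamples the valuation of $K$ is not discrete. For discretely valued $K$ and the set of all divisorial discrete valuations, we also prove the principle for $(F_4,3)$ and $(E_8,5)$ (\ref{discrete}). So in that setting it holds for all exceptional groups when $p\geq5$. We do not decide the other non-admissible primes for discretely valued $K$, nor the trialitarian case $(D_4,3)$ for general $K$.

The proof of (\ref{intro1}) rests on describing $G$, over a henselization of $F$, by a tame cocycle with values in a finite \'etale group scheme. This makes the existence of a point a question over the algebraic closure of the residue field. We collect the results that we use in \S\ref{prel}. In \S\ref{patch} we prove a patching theorem for all $G$ and all $p$. The cocycle is constructed in \S\ref{finite}, and used in \S\ref{local} to pass from $V_F$ to the other valuations. The curves for the counterexamples are built in \S\ref{curve}, and the theorems are deduced in \S\ref{last}.

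\section{Preliminaries}\label{prel}

The field $F$ is a finite separable extension of a rational function field $K(s)$. Every finite separable extension of $F$ is again the function field of a smooth curve over $K$, possibly affine. For a field $E$ we write $E^s\subset\bar E$ for separable and algebraic closures, and $\Gamma_E$ for the absolute Galois group.

Let $\Sigma_F$ consist of the following valuations of $F$:
\begin{itemize}
\item the absolute values which extend that of $K$;
\item for each closed point $x$ of the regular projective curve of $F$, the composite of $\mathrm{ord}_x$ with the absolute value of $K(x)$.
\end{itemize}
We write $F^h_w$ for the henselization at $w\in\Sigma_F$. In the second case it is also the henselization at $\mathrm{ord}_x$, because $K(x)$ is complete. The set $\Sigma_F$ is the set of points of the Berkovich curve of $F$, and $V_F$ is the set of points of type 2. If $w\notin V_F$, its residue field is algebraic over $k$.

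Let $\bP_K$ be the Berkovich projective line. It is compact and uniquely arcwise connected. Let $\MM$ be its sheaf of meromorphic functions. Then $\MM(\bP_K)=K(s)$, and each stalk $\MM_x$ contains $K(s)^h_x$ (\cite[Theorems 2.1.5 and 2.3.3]{Be}).

\begin{prop}[{\cite[\S\S1, 2]{Me}}]\label{covers}
Suppose that $|K^*|$ is countable.

i) Every open cover of $\bP_K$ is refined by a finite cover by connected affinoid domains, any two of which meet in a finite set of points of type 3.

ii) Let $U_1,U_2$ be connected affinoid domains which meet in a single point $\eta$ of type 3, with completed residue field $H$. Then $U_1\cup U_2$ is affinoid or equal to $\bP_K$. The $\MM(U_i)$ are dense subfields of $H$ with intersection $\MM(U_1\cup U_2)$. The map $\OO(U_1)\oplus\OO(U_2)\to H$ is a continuous surjection.
\end{prop}

\begin{prop}[cf.\ \cite{BPR}]\label{structure}
Let $C$ be a smooth connected projective curve over a complete algebraically closed nontrivially valued field.

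i) The complement in $C^{an}$ of a suitable finite set of points of type 2 is a disjoint union of open discs and annuli. These are uniquely arcwise connected, and points of type 2 are dense in every segment.

ii) There is one tangent direction at a point of type 1 or 4, and there are two at a point of type 3. At a point of type 2 the directions correspond canonically to the places of the residue function field.

iii) For a nonzero rational function $f$, the function $\log|f|$ is piecewise affine on segments away from points of type 1, and its outgoing slopes at a point add up to zero.
\end{prop}

We also need two facts on splitting fields.

\begin{theorem}\label{splitting}
i) {\rm(Tits \cite{Ti2}, cf.\ \cite[\S2]{Se})} An absolutely simple group of type $\Delta$ is split by a finite extension whose degree has all its prime factors in $S(\Delta)$.

ii) {\rm(Grothendieck \cite{Gr}, cf.\ \cite[\S1]{To})} Let $G_0$ be a split semisimple group over a field and $p$ a torsion prime of $G_0$. Over some extension field there is a $G_0$-torsor all of whose finite splitting fields have degree divisible by $p$.
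\end{theorem}

The torsion primes of the adjoint group of type $\Delta$ are the primes of $S(\Delta)$, except for $3$ in type $D_4$ and $2$ in type $A_n$ with $n$ even.

Suppose that the prime $p$ is admissible for an absolutely simple group $G$ over a field of characteristic $0$ or $p$. Then \emph{$G$ is split by a separable extension of degree prime to $p$}. For classical types this follows from the description by algebras with involution, and for the others from (\ref{splitting}(i)).

\section{Patching over the Berkovich line}\label{patch}

In this section $G$ and $p$ are arbitrary. We use the successive approximation of Harbater, Hartmann and Krashen (\cite{HHK1}) on Mehmeti's covers. As in \cite{GP}, local isotropy takes the place of rationality of $G$.

\begin{lemma}\label{glue}
Let $X$ be a projective homogeneous space over $K(s)$, and let $U_1,U_2$ be as in (\ref{covers}(ii)). If $X$ has points over $\MM(U_1)$ and $\MM(U_2)$, then it has a point over $\MM(U_1\cup U_2)$.
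\end{lemma}

\begin{proof}
Put $L_i=\MM(U_i)$ and $d=\dim X$. Since $X(L_i)\neq\emptyset$, a big cell gives an open immersion $j_i:\mathbb A^d_{L_i}\to X_{L_i}$. Then $\psi=j_2^{-1}j_1$ is an isomorphism between dense open subsets of $\mathbb A^d_H$. Choose $b\in L_2^d$ in its image, and put $a_0=\psi^{-1}(b)\in H^d$.

By the open mapping theorem there is $\lambda\geq1$ such that each $e\in H^d$ can be written as $e_2'-e_1'$, with $e_i'\in\OO(U_i)^d$ and $\|e_i'\|\leq\lambda|e|$. Choose $M\in GL_d(L_1)$ close to $d\psi(a_0)^{-1}$. Then
\[
f(z)=\psi(a_0+Mz)-b-z
\]
vanishes at $0$ and has Lipschitz constant at most $1/(2\lambda)$ on some ball $|z|\leq r$. By density there is $z_0\in H^d$ with $|z_0|\leq r/\lambda$ and $a=a_0+Mz_0\in L_1^d$.

For $e_i\in\OO(U_i)^d$ of norm at most $r$, consider the error
\[
e=\psi(a+Me_1)-b-e_2=z_0+e_1+f(z_0+e_1)-e_2 .
\]
For $e_1=e_2=0$ we have $|e|\leq r/\lambda$. Write $e=e_2'-e_1'$ as above and replace $e_i$ by $e_i+e_i'$. The new error is $f(z_0+e_1+e_1')-f(z_0+e_1)$, which has size at most $|e|/2$. Iterating and passing to the limit, we get $e_1,e_2$ with $e=0$.

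The points $j_1(a+Me_1)\in X(L_1)$ and $j_2(b+e_2)\in X(L_2)$ now agree in $X(H)$. So their coordinates in an affine chart lie in $L_1\cap L_2$.
\end{proof}

\begin{theorem}\label{patching}
Let $X$ be a projective homogeneous space under a reductive group over $F$. If $X(F^h_w)\neq\emptyset$ for all $w\in\Sigma_F$, then $X(F)\neq\emptyset$.
\end{theorem}

\begin{proof}
By Weil restriction we may assume that $F=K(s)$. Consider the complete, nontrivially valued, topologically finitely generated subfields $K_0\subset K$. Fix a model of $G$ and $X$ over $K_0(s)$ for one of them, and keep only the subfields which contain that one. For each of these put
\[
B(K_0)=\{x\in\bP_{K_0} : X(\MM_x)=\emptyset\}.
\]
These sets are closed, hence compact, and they form an inverse system.

Suppose that none of them is empty. Then some $x\in\bP_K=\varprojlim\bP_{K_0}$ has its image $x_0$ in $B(K_0)$ for every $K_0$. The field $K(s)^h_x$ is the union of the fields $K_0(s)^h_{x_0}\subset\MM_{x_0}$, for $K_0$ large. This contradicts the hypothesis. So some $B(K_0)$ is empty, and we replace $K$ by $K_0$. Now $|K^*|$ is countable.

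Choose a cover $U_1,\dots,U_m$ as in (\ref{covers}(i)), with $X(\MM(U_i))\neq\emptyset$ for all $i$. Number it so that each $W_i=U_1\cup\dots\cup U_i$ is connected. The set $W_i\cap U_{i+1}$ is finite, and it is connected since $\bP_K$ is uniquely arcwise connected. Hence it is one point of type 3. Induction and (\ref{glue}) give a point over $\MM(\bP_K)=K(s)$.
\end{proof}

\section{Reduction of structure to a finite group}\label{finite}

In this section $p$ is zero or an odd prime, $E$ is a field of characteristic $0$ or $p$, and $G$ is an absolutely simple adjoint group over $E$. We assume that one of the following holds:
\begin{itemize}
\item[(a)] $p$ is admissible for $G$;
\item[(b)] $G$ is isotropic, of type $F_4$ with $p=3$ or of type $E_8$ with $p=5$.
\end{itemize}
Case (b) is needed only for (\ref{discrete}). In that case the anisotropic kernel is trivial or of type $B_3$, $D_4$, $D_6$, $D_7$, $E_6$ or $E_7$ (\cite{Ti1}), and $p$ is admissible for it. So in both cases, if $p>0$, the group $G$ is split by a separable extension of degree prime to $p$.

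Let $G_0$ be the split form of $G$ over $\Z$, with split maximal torus $T_0$, root system $\Phi$ and Weyl group $W$. Let $N$ be the stabilizer of $T_0$ in $\Aut(G_0)$. It is an extension of $\Aut(\Phi)$ by $T_0$, and the finite group $N(\Z)$ maps onto $\Aut(\Phi)$. For even $n$, the subgroup
\[
\sS_n=T_0[n]\cdot N(\Z)
\]
of $N$ is finite \'etale over $\Z[1/n]$ and meets $T_0$ in $T_0[n]$.

The next construction follows Chernousov, Gille and Reichstein (\cite{CGR}). For a maximal torus $T\subset G$, let $\mathscr I$ be the $N$-torsor of isomorphisms $(G_0,T_0)\to(G,T)$. Then $\mathscr I/\sS_2$ is a torsor under $T/T[2]\simeq T$. Let $\xi_T\in H^1(E,T)$ be its class. For $m$ invertible in $E$, the torsor $\mathscr I/\sS_{2m}$ has class $m\xi_T$. So if $m\xi_T=0$, then $(G,T)$ is the twist of $(G_0,T_0)$ by a cocycle with values in $\sS_{2m}$. We have to control both $m$ and the ramification of this cocycle.

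Let $p>0$. Call $T$ \emph{good} if there is a separable extension $E'/E$ of degree prime to $p$ such that $G_{E'}$ is split and $T_{E'}$ lies in a Levi subgroup $L$ of a parabolic $E'$-subgroup, with $L^{ad}\simeq PGL_r$ for some $r\geq1$.

\begin{lemma}\label{good}
In case (a) every maximal torus is good, unless $G$ is of type $G_2$ and $p=3$. In case (b) every isotropic maximal torus is good.
\end{lemma}

\begin{proof}
Choose $E'$ of degree prime to $p$ which splits $G$ and such that $\Gamma_{E'}$ acts on the characters of $T$ through a $p$-group $Q$. Then $Q\subset W$. We claim that $Q$ lies in a parabolic subgroup $W'\subset W$ of type $A_{r-1}$, for some $r\geq 1$.

For types $A$, $B$, $C$ and $D$, the group of permutations of the coordinates contains a Sylow $p$-subgroup of $W$, since $p$ is odd. For the exceptional types in (a), $p^2$ does not divide $|W|$, and the diagram contains $A_{p-1}$ if $p$ divides $|W|$. In case (b), $Q$ fixes a nonzero vector, so it lies in a proper parabolic subgroup of $W$. Each of these subgroups has the two properties just used. This proves the claim.

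The subtorus of $T_{E'}$ fixed by $W'$ is split, and we take $L$ to be its centralizer.
\end{proof}

\begin{lemma}\label{order}
If $T$ is good, then the order of $\xi_T$ is prime to $p$.
\end{lemma}

\begin{proof}
Enlarge $E'$, keeping its degree prime to $p$, so that the action on $T$ is given by a homomorphism $\rho:\Gamma_{E'}\to S_r=W(L)$ whose image is a $p$-group. By restriction and corestriction it is enough to show that $\xi_T$ vanishes over $E'$. We identify $G_{E'}$ with $G_0$, and $L$ with a standard Levi subgroup.

Since $p$ is odd, permutation matrices lift $\rho$ to $SL_r(\Z)$. The map $SL_r\to L$ sends these matrices into $N(\Z)$. As $H^1(E',SL_r)=1$, the lifted cocycle is $\gamma\mapsto g^{-1}\gamma(g)$ for some $g\in SL_r(E^s)$. So $T_1=gT_0g^{-1}$ is a maximal $E'$-torus of $L$ with $\xi_{T_1}=0$.

The images of $T$ and $T_1$ in $PGL_r$ come from isomorphic maximal \'etale subalgebras of $M_r(E')$. Hence they are conjugate under $PGL_r(E')$. The centre of $L$ is a split torus because $G$ is adjoint, so $L(E')\to PGL_r(E')$ is onto. Thus $T_{E'}$ is conjugate to $T_1$.
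\end{proof}

\begin{prop}\label{cocycle}
Let $\sP$ be a closed normal pro-$p$ subgroup of $\Gamma_E$, trivial if $p=0$. Then $G$ is the twist of $G_0$ by a cocycle $c:\Gamma_E\to\sS_n(E^s)$ which is trivial on $\sP$, for some even $n$ not divisible by $p$.
\end{prop}

\begin{proof}
For $p=0$ any maximal torus will do, since $\xi_T$ has finite order. Let $p>0$. It is enough to find a good torus on whose characters $\sP$ acts trivially. Indeed, (\ref{order}) then gives a cocycle $c$ with $p\nmid n$ and $c(\sP)\subset T_0[n]$. Since $\sP$ is normal and $T_0[n]$ has order prime to $p$, we have $H^1(\sP,T_0[n])=0$. So we can change $c$ by a coboundary from $T_0[n]$ to make it trivial on $\sP$.

A group of type $G_2$ contains the special unitary group of a hermitian form of rank $3$ over a quadratic \'etale algebra. A diagonal torus of this subgroup is split by an extension of degree at most $2$, and it has the required properties.

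For the other types, start with a maximal torus $T$, isotropic in case (b). It is good by (\ref{good}); let $E'$ and $L$ be as in the definition. Since $\sP$ is normal and pro-$p$, it lies in $\Gamma_{E'}$. So it acts on $T$ through a $p$-subgroup $P\subset S_r$. Let $S\subset T$ be the subtorus whose cocharacters are those fixed by $P$. It is defined over $E$ and contains the split part of $T$. Let $M$ be its centralizer in $G$.

Over $E'$ the torus $S$ contains the centre $Z(L)$. So $M_{E'}\subset L$, and $M_{E'}/Z(L)$ is the image in $PGL_r$ of the unit group of the commutant of an \'etale subalgebra of $M_r(E')$. This subalgebra corresponds to the set of $P$-orbits in $\{1,\dots,r\}$. It follows that $M_{E'}$ is quasi-split and that $P$ lies in the Weyl group of $M$. It also follows that the geometric simple factors of $M$ have type $A_{q-1}$ with $q$ a power of $p$. Thus
\[
M^{ad}=\prod R_{E_i/E}\,PGU(B_i,\tau_i),
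\]
where $B_i$ has $p$-power degree over a quadratic \'etale $E_i$-algebra $Z_i$.

Each $B_i$ is split by $E'$, whose degree is prime to $p$. So $B_i$ is split, and $\tau_i$ is adjoint to a hermitian form over $Z_i$. Diagonalizing these forms gives a maximal torus of $M^{ad}$ which is split by the Galois closure of the $Z_i$. Let $T'$ be its preimage in $M$.

Since $P$ lies in the Weyl group of $M$, the group $\sP$ acts trivially on the Dynkin diagram of $M$ and on the characters of its centre. Hence it fixes the Galois closure of the $Z_i$ and acts trivially on the characters of $T'$. Finally $T'$ is a maximal torus of $G$ which contains $S$, so it is good by (\ref{good}).
\end{proof}

Let $X$ be a projective homogeneous space under $G$. Let $X_0$ be the scheme of parabolic subgroups of $G_0$ of the same type, which is smooth and projective over $\Z$. The cocycle $c$ takes values in the stabilizer $\sS\subset\sS_n$ of this type. Then $X$ is the twist ${}_cX_0$, for the \emph{twisted action} $\gamma*z=c_\gamma\,\gamma(z)$.

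\section{Rational points over henselizations}\label{local}

We start with a criterion for ${}_cX_0$ to have a point. Tame cocycles play here the role of the loop torsors in \cite{GP}. For us it is essential that the criterion refers to the algebraic closure of the residue field, and not only to its separable closure.

\begin{lemma}\label{hensel}
Let $E$ be a henselian valued field of any rank, with valuation ring $\OO$ and residue field $\kappa$. Let $n$ be invertible in $\kappa$. Let $\sS$ be a finite \'etale group scheme over $\Z[1/n]$ which acts on a smooth projective $\Z[1/n]$-scheme $X_0$. Let $c:\Gamma_E\to\sS(E^s)$ be a cocycle which is trivial on the wild inertia group. If the twisted action of $\Gamma_E$ on $X_0(\bar\kappa)$ has a fixed point, then ${}_cX_0(E)\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\OO^{sh}$ be the strict henselization, so that $\sS(E^s)=\sS(\OO^{sh})=\sS(\bar\kappa)$. Let $z$ be a fixed point.

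Suppose that $\kappa$ has positive characteristic. The Frobenius automorphism of $\bar\kappa$ acts on $X_0(\bar\kappa)$ and $\sS(\bar\kappa)$, and commutes with $\Gamma_E$. Some power $\phi$ of it is trivial on the finite group $\sS(\bar\kappa)$ and sends the coordinates of $z$ into $\kappa^s$. Then $\phi$ commutes with the twisted action, so $\phi(z)$ is fixed as well. Thus in every characteristic we may assume that $z\in X_0(\kappa^s)$.

The inertia group $I$ acts trivially on $\sS(E^s)$. So $c|_I$ is a homomorphism, and its image has order invertible in $\kappa$. Hence the fixed subscheme $Y\subset X_{0,\OO^{sh}}$ of $c(I)$ is smooth and projective over $\OO^{sh}$. The twisted action preserves $Y$, and $I$ acts trivially on it.

By \'etale descent, $Y$ comes from a smooth $\OO$-scheme whose generic fibre lies in ${}_cX_0$. The point $z$ is a $\kappa$-point of this scheme, and it lifts to $\OO$ by Hensel's lemma.
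\end{proof}

Next we show that the decomposition group of a valuation outside $V_F$ also fixes a valuation of type 2 and a direction at it.

\begin{lemma}\label{fixed}
Let $F'/F$ be a finite Galois extension and $\Lambda=F'\bar K$. Let $\bar w$ be an extension to $\Lambda$ of some $w\in\Sigma_F\setminus V_F$, and $D\subset\Aut(\Lambda/F)$ its stabilizer. Then there are a $D$-invariant absolute value $y$ on $\Lambda$ with $y|_F\in V_F$, and a $D$-invariant place of the residue field of $y$ over $\bar k$.
\end{lemma}

\begin{proof}
Let $C$ be the smooth projective curve of $\Lambda$, extended to the completion of $\bar K$. The group $\Aut(\Lambda/F)$ acts on $C^{an}$, and $\bar w$ defines a $D$-fixed point $x$ of type 1, 3 or 4.

A point of type 2 has a finite orbit. To see this, choose $f\in\Lambda$ with transcendental residue at that point. The stabilizer of $f$ has finite index and preserves the Gauss valuation of $\bar K(f)$, which has only finitely many extensions to $\Lambda$.

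Let $B$ be the disc or annulus of (\ref{structure}(i)) which contains $x$. By the previous paragraph it has finitely many $D$-translates. Let $B'$ be the connected component of $x$ in their intersection. It is open, $D$-stable and uniquely arcwise connected. Let $y_1,\dots,y_m$ be the $D$-orbit of a point of type 2 in $B'$.

The segments $[x,y_i]\subset B'$ all leave $x$ in the same direction. This is clear unless $x$ has type 3. In that case choose $f\in F^*$ with $|f(x)|\notin|\bar K^*|$. The two slopes of $\log|f|$ at $x$ are opposite. They are nonzero, since $|f|$ takes values in $|\bar K^*|$ at points of type 2. As $|f|$ is $D$-invariant, $D$ does not exchange the two directions.

So the intersection of the $[x,y_i]$ is a segment $[x,y]$ with $y\neq x$. The point $y$ is one of the $y_i$ or has at least three directions, so it has type 2. The group $D$ fixes $y$ and the direction from $y$ towards $x$. This direction is the required place.
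\end{proof}

\begin{prop}\label{locallocal}
Let $G$ be an absolutely simple adjoint group over $F$ for which $p$ is admissible, and $X$ a projective homogeneous space under $G$. If $X(F_\nu)\neq\emptyset$ for all $\nu\in V_F$, then $X(F^h_w)\neq\emptyset$ for all $w\in\Sigma_F$.
\end{prop}

\begin{proof}
Put $E=F^h_w$. If $w\in V_F$, then the henselian field $E$ is dense in $F_w$. Since $X$ is smooth, $X(E)\neq\emptyset$.

Let $w\notin V_F$. Apply (\ref{cocycle}) to $G_E$, with $\sP$ the wild inertia group, and write $X_E={}_cX_0$. The cocycle and this identification descend to a finite extension of $F$ inside $E$. The hypothesis on $X$ passes to finite extensions, so we may assume that they are defined over $F$. Choose a finite Galois extension $F'/F$ which splits $\sS$ and the torsor defined by $c$. Let $\bar w$ be induced by the valuation of $\bar E$, and let $\Lambda$, $D$ and $y$ be as in (\ref{fixed}). Then $\Gamma_E$ acts on $\Lambda$ through $D$.

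Put $\nu=y|_F$. A point of $X(F_\nu)$ gives a point of $X_0$ over the completion $\Lambda_y$ which is fixed by the twisted action of $D$. Compose $y$ with the place given by (\ref{fixed}). This yields a $D$-invariant valuation of $\Lambda_y$ with residue field $\bar k$. The values of $c$ are defined over the valuation ring of $\bar K$, because $\sS$ is finite over $\Z[1/n]$. Since $X_0$ is proper, our point reduces to a fixed point in $X_0(\bar k)$. Here $D$ acts on $\bar k$ through its action on $\bar K$.

The residue field of $\bar E$ is also $\bar k$, and $\Gamma_E$ acts on it in the same way. Hence $X(E)\neq\emptyset$ by (\ref{hensel}).
\end{proof}

\section{Curves with inseparable residue fields}\label{curve}

Let $\ell$ be a field of characteristic $p>0$ and $a\in\ell\setminus\ell^p$. We construct a curve for which $a^{1/p}$ lies in the residue field of every $\nu\in V_F$, but not in that of every $w\in\Sigma_F$. Its equation is modelled on the one used by Kuhlmann to study power series fields (\cite{Ku}).

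For $N\geq0$ let $k_N=\ell(c_N,d_1,\dots,d_N)$ be a rational function field in $N+1$ variables. Embed $k_{N-1}$ in $k_N$ by
\[
c_{N-1}=c_N^p+a\,d_N^p ,
\]
and put $k=\bigcup k_N$. Note that $d_{N+1}$ is transcendental over $k_N$. Let $K$ be the $t$-adic completion of $k(t^{1/p^\infty})$. Put
\[
u_n=t^{-1/p^n},\qquad x_N=\sum_{n=1}^Nc_nu_n,\qquad y_N=\sum_{n=1}^Nd_nu_n .
\]
The numbers $|u_n|$ decrease strictly to $1$, and
\begin{equation}\label{telescope}
x_N^p-x_N+ay_N^p=c_0u_0-c_Nu_N .
\end{equation}
Let $C$ be the projective plane curve of degree $p$ with affine equation
\begin{equation}\label{equation}
x^p-x+ay^p+h(x,y)=c_0u_0 .
\end{equation}
Here $h\in K[x,y]$ has degree at most $p$ and coefficients of absolute value less than $|t|$, and it is chosen so that $C$ is smooth. This is possible because smoothness is a nonempty Zariski open condition. Put $F=K(C)$.

\begin{lemma}\label{nolimit}
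No $\alpha\in\bar K$ satisfies $|\alpha-y_N|\leq|u_{N+1}|$ for all $N$.
\end{lemma}

\begin{proof}
All these radii exceed $1$, and the algebraic closure of $k(t)$ is dense in $\bar K$. So we may assume that $\alpha$ is algebraic over $k_M(t)$ for some $M$. Then $(\alpha-y_M)/u_{M+1}$ is algebraic over $k_M(t)$, and its residue is algebraic over $k_M$. But the inequality for $N=M+1$ shows that this residue is $d_{M+1}$.
\end{proof}

\begin{lemma}\label{forced}
Let $H$ be an extension of $K$ with an absolute value extending that of $K$. Suppose that $a$ is not a $p$-th power in the residue field of $H$. Then every point of $C(H)$ is an affine point $(x,y)$, and $|y-y_N|\leq|u_{N+1}|$ for all $N$.
\end{lemma}

\begin{proof}
The assumption gives $|x^p+ay^p|=\max(|x|,|y|)^p$ for all $x,y\in H$. This excludes points at infinity. For an affine point, (\ref{equation}) forces $\max(|x|,|y|)>1$, and then $\max(|x|,|y|)^p=|t|^{-1}$. So $|h(x,y)|<1$.

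Put $x'=x-x_N$ and $y'=y-y_N$. By (\ref{telescope}),
\[
x'^p-x'+ay'^p=c_Nu_N-h(x,y).
\]
The right side has absolute value $|u_N|>1$. As before, $\max(|x'|,|y'|)^p=|u_N|=|u_{N+1}|^p$.
\end{proof}

\begin{prop}\label{counter}
Let $X$ be a smooth projective variety over $\ell$ with $X(\ell)=\emptyset$ and $X(\ell(a^{1/p}))\neq\emptyset$. Then $X(F_\nu)\neq\emptyset$ for every $\nu\in V_F$, and for every $\nu$ given by a closed point of $C$. But $X(F)=\emptyset$.
\end{prop}

\begin{proof}
Let $\nu\in V_F$, and suppose that its residue field does not contain $a^{1/p}$. Extend $\nu$ to $\bar F$ and apply (\ref{forced}) to the generic point $(x,y)$. Let $\alpha\in\bar K$. By (\ref{nolimit}) there is $N$ with $|y-y_N|<|y_N-\alpha|$, so $(y-\alpha)/(y_N-\alpha)$ has residue $1$. Hence every nonzero element of $\bar K(y)$ is a constant times an element with residue $1$. The residue field of $\nu$ is therefore algebraic over $k$, which is a contradiction. So the residue field contains $\ell(a^{1/p})$, and Hensel's lemma gives $X(F_\nu)\neq\emptyset$.

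Let $z$ be a closed point of $C$. By (\ref{nolimit}) and (\ref{forced}), the residue field of the valued field $K(z)$ contains $a^{1/p}$. By Hensel's lemma $X$ has a point over $K(z)$, and then over the completion of $F$ at $z$.

For the last assertion, embed $K$ in the Hahn series field $H=k((t^{\Q}))$. The series $\xi=\sum_{n\geq1}c_nu_n$ and $\eta=\sum_{n\geq1}d_nu_n$ lie in $H$ and satisfy $\xi^p-\xi+a\eta^p=c_0u_0$. The polynomial $Z^p-Z+h(\xi+Z,\eta)$ has integral coefficients and reduces to $Z^p-Z$. So it has a root $\xi'\in H$, and $(\xi+\xi',\eta)\in C(H)$. By (\ref{nolimit}), $\eta$ is transcendental over $K$. Thus $F$ embeds in $H$ over $K$.

An $F$-point of $X$ would now reduce to a $k$-point. This point would be defined over some purely transcendental extension $k_N$ of $\ell$. As $X$ is projective, it would specialize to an $\ell$-point.
\end{proof}

\section{Main theorems}\label{last}

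\begin{theorem}\label{main}
Let $K$ be complete for a nontrivial non-archimedean absolute value, with residue characteristic $p$, and let $F$ be the function field of a smooth curve over $K$. Let $G$ be a connected reductive group over $F$ for which $p$ is admissible, and $X$ a projective homogeneous space under $G$. If $X(F_\nu)\neq\emptyset$ for all $\nu\in V_F$, then $X(F)\neq\emptyset$.
\end{theorem}

\begin{proof}
Write $G^{ad}=\prod R_{F_i/F}G_i$, with $F_i/F$ finite separable and $G_i$ absolutely simple. Then $X=\prod R_{F_i/F}X_i$, where $X_i$ is a projective homogeneous space under $G_i$. Each $X_i$ has points over the completions at all valuations in $V_{F_i}$. By (\ref{locallocal}) and (\ref{patching}), $X_i(F_i)\neq\emptyset$.
\end{proof}

\begin{cor}\label{hermitian}
Let $K$ be as in (\ref{main}) and $F_0$ the function field of a smooth curve over $K$. Let $A$ be a central simple algebra over a field $F$, with an involution $\sigma$ such that $F^\sigma=F_0$. Let $h$ be a nondegenerate hermitian form over $(A,\sigma)$. Put $G=SU(A,\sigma,h)$ if $F=F_0$ and $G=U(A,\sigma,h)$ otherwise. If $p\nmid2\ind(A)$, then every projective homogeneous space under $G$ satisfies the local-global principle with respect to $V_{F_0}$. In particular this holds for every $A$ of period at most $2$ when $p\neq2$.
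\end{cor}

\begin{proof}
The simple factors of $G^{ad}$ are classical and not trialitarian. For a factor of type $A$, the index of the underlying algebra is $\ind(A)$ or a power of $2$. So $p$ is admissible.
\end{proof}

The next theorem and (\ref{main}) together prove (\ref{intro2}). Reichstein and Vistoli (\cite[\S6]{RV}) make a related use of torsion primes in characteristic $p$.

\begin{theorem}\label{sharp}
Let $p\in S(\Delta)$ and $(\Delta,p)\neq(D_4,3)$. There are a complete valued field $K$ of characteristic $p$, a smooth projective geometrically integral curve $C$ over $K$ with function field $F$, and a projective homogeneous space $X$ under an absolutely simple $K$-group of type $\Delta$, with the following property. The variety $X$ has points over the completions of $F$ at all $\nu\in V_F$ and at all closed points of $C$, but $X(F)=\emptyset$.
\end{theorem}

\begin{proof}
It is enough to find such an $X$ over a field $\ell$ of characteristic $p$, with no point over $\ell$ but with a point over the perfect closure. Indeed, $X$ then acquires a point in a finite tower of purely inseparable extensions of degree $p$. We apply (\ref{counter}) to the step at which this first happens.

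Suppose that $p$ is a torsion prime of the split adjoint group $G_0$ of type $\Delta$ over $\mathbb F_p$. Take a torsor as in (\ref{splitting}(ii)), over a field $\ell_0$, and let $X$ be the variety of Borel subgroups of the twisted group. A field over which $X$ has a point splits the torsor. Let $\ell$ be the fixed field of a Sylow $p$-subgroup of $\Gamma_{\ell_0}$. Then $X(\ell)=\emptyset$. The perfect closure of $\ell$ has characteristic $p$ and pro-$p$ Galois group, so its cohomological dimension is at most $1$. By Steinberg's theorem (\cite{St}) every semisimple group over it is quasi-split. So $X$ has a point there.

There remains type $A_n$ with $n$ even and $p=2$. Let $\ell=\mathbb F_2(a_0,\dots,a_n)$. Let $X$ be the variety of isotropic lines of the hermitian form $\langle a_0,\dots,a_n\rangle$ over $\mathbb F_4\otimes\ell$. This form is anisotropic, because nonzero terms $a_ix_i\bar x_i$ have leading monomials in distinct classes modulo squares. Over the perfect closure it becomes $\langle1,\dots,1\rangle$, which is isotropic.
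\end{proof}

Finally we show that two of these failures do not occur over discretely valued fields.

\begin{theorem}\label{discrete}
Suppose that $K$ is discretely valued. Let $G$ be an absolutely simple group over $F$, of type $F_4$ with $p=3$ or of type $E_8$ with $p=5$. Let $X$ be a projective homogeneous space under $G$. If $X(F_\nu)\neq\emptyset$ for all divisorial discrete valuations $\nu$ of $F$, then $X(F)\neq\emptyset$.
\end{theorem}

\begin{proof}
We may assume that $X$ is not a point, so that $G$ is isotropic over each $F_\nu$. Since $\Aut(G_0)=G_0$, the group $G$ is given by a $G_0$-torsor $\mathscr T$. Choose a regular projective model of $F$ on which $\mathscr T$ extends outside a divisor with strict normal crossings.

Let $P$ be a closed point, $R$ its complete local ring and $F_P$ the fraction field of $R$. It is enough to show that $X(F_P)\neq\emptyset$ for every $P$. Indeed, by \cite[Proposition 5.8]{HHK2}, $X$ has a point over the patching field $F_U$ for some dense open subset $U$ of each component of the closed fibre. By \cite[Theorem 4.4]{GP}, points over these $F_U$ and over the remaining $F_P$ give a point over $F$.

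Choose regular parameters $\pi,\delta$ at $P$ such that $\mathscr T$ extends over $R[1/\pi\delta]$. Let $E$ be the completion of $F_P$ at $\pi$. Then $X(E)\neq\emptyset$. The residue characteristic of $E$ is $0$ or $p$, so its inertia group has a unique Sylow $p$-subgroup $\sP$, which is normal in $\Gamma_E$. By case (b) of (\ref{cocycle}), $\mathscr T_E$ is induced from an $\sS_n$-torsor with $p\nmid n$. This torsor becomes unramified over $E(\pi^{1/e})$ for some $e$ prime to $p$. The same holds at $\delta$, and we take the same $e$ for both.

Put $R'=R[\zeta_e,\pi^{1/e},\delta^{1/e}]$, formed inside $\bar F_P$. This is a complete regular local ring. Let $\mathfrak m$ be its maximal ideal, $k'$ its residue field and $\Gamma$ its Galois group over $R$. The prime $(\pi^{1/e})$ is the only one above $(\pi)$. The unramified $\sS_n$-torsor extends canonically over the completed local ring at this prime, hence $\Gamma$-equivariantly. The same is true at $(\delta^{1/e})$.

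By gluing, $\mathscr T$ extends to a $\Gamma$-equivariant $G_0$-torsor on the punctured spectrum of $R'$. Torsors under reductive groups extend over the closed point of a two-dimensional regular local ring (\cite[Th\'eor\`eme 6.13]{CS}), and the action extends by normality. So $X$ extends to a smooth projective $R'$-scheme $\mathscr X$ with a semilinear action of $\Gamma$.

Specialize a point of $X(E)$ first along $\pi^{1/e}$ and then along $\delta^{1/e}$. This gives a $\Gamma$-fixed point $z\in\mathscr X(k')$. The obstruction to lifting a fixed point from $R'/\mathfrak m^i$ to $R'/\mathfrak m^{i+1}$ lies in
\[
H^1(\Gamma,\,T_z\mathscr X_{k'}\otimes_{k'}\mathfrak m^i/\mathfrak m^{i+1}).
\]
This group vanishes: the inertia subgroup of $\Gamma$ has order prime to $p$, and the additive Hilbert 90 applies to the quotient. Thus $\mathscr X(R')$ has a fixed point, and $X(F_P)\neq\emptyset$.
\end{proof}

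\end{document}
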